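\documentclass[10pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\key}{\mathrm{key}}
\newcommand{\parent}{\mathrm{parent}}
\newcommand{\anchor}{\mathrm{anchor}}
\newcommand{\pos}{\mathrm{pos}}

\title{Random Access to LZ-End in Linear Space and Logarithmic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a string of length $n$ with an LZ-End parsing of $z$ phrases can be stored in $O(z)$ words so that any character is retrieved in $O(\log(n/z))$ time and any substring of length $m$ in $O(m+\log(n/z))$ time. The data structure is deterministic and is built from the parsing in $O(z\log(n/z))$ time. Character access also works on a pointer machine, where it takes $O(\log n)$ time. This is optimal in that model for $z=n^{\Omega(1)}$.

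Whether LZ-End admits logarithmic-time access in linear space has been open since Kreft and Navarro introduced the parsing [DCC 2010]. The previous access times in linear space were $O(\log^4 n\log\log n)$, by Kempa and Saha [SODA 2022], and $O(\log^2(n/z))$, by Boneh and Gawrychowski [2026]. Our solution combines the biased weighted level ancestor search that Bille et al.\ developed for compressed tries with a linear-space representation of a sequence of similar trees. The same tools give dynamic finger search in grammar-compressed strings in linear space and $O(\log D)$ time, where $D$ is the distance to the finger.
\end{abstract}

\section{Introduction}
The \emph{random access problem} is to store a compressed string $S$ of length $n$ so that any character $S[p]$ can be reported quickly. Most other queries on compressed strings are built on this one. The standard goal is $O(\log n)$ time in space linear in the size of the compressed representation.

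For grammar compression this goal has been reached~\cite{BLRSSW,GJL}. For the stronger LZ77 parsing~\cite{ZL}, where each phrase copies an arbitrary earlier substring, the known structures with logarithmic access time lose a logarithmic factor in space. To obtain an LZ77-like scheme with fast access, Kreft and Navarro~\cite{KN} introduced \emph{LZ-End}, where the copied substring must end at the end of an earlier phrase. It has remained open whether this restriction suffices for linear space and logarithmic time.

We prove that it does. For any LZ-End parsing with $z$ phrases, greedy or not, we obtain $O(z)$ space and $O(\log(n/z))$ access time.

\subsection{Computational Models}
We use two models. The \emph{word RAM} has words of $\Omega(\log n)$ bits and the usual constant-time operations. On a \emph{pointer machine}, a data structure is a set of records with a designated entry record. A record holds a constant number of pointers, characters, and $O(\log n)$-bit integers. A query reaches records only by following pointers, and it may add, subtract, and compare integers. Space is counted in words or records, and construction times refer to the word RAM. All our bounds are deterministic and worst-case. Logarithms are base 2, and $O(\log x)$ means $O(1)$ when $x\le 2$.

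\subsection{Previous work}
Bille et al.~\cite{BLRSSW} showed that a grammar of size $g$ supports random access in $O(g)$ space and $O(\log n)$ time on the word RAM. In their work on top tree compression of tries, Bille, Gawrychowski, G{\o}rtz, Landau, and Weimann~\cite{BGGLW} obtained the same bounds on a pointer machine through a new weighted level ancestor structure. The bounds also follow from the grammar balancing theorem of Ganardi, Je\.z, and Lohrey~\cite{GJL}. See Duyster and Kociumaka~\cite{DK} for time-space trade-offs.

An LZ77 parsing, and hence an LZ-End parsing, with $z$ phrases can be turned into a balanced grammar~\cite{Charikar,Rytter} or a block tree~\cite{BlockTrees}. This gives logarithmic access time in $O(z\log(n/z))$ space. Conversion to a grammar cannot give linear space. Every grammar of size $g$ yields an LZ-End parsing with at most $g$ phrases, but on the addition-chain strings of Charikar et al.~\cite{Charikar} the smallest grammar is larger than an LZ-End parsing by a factor $\Omega(\log n/\log\log n)$.

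In $O(z)$ space, Kreft and Navarro~\cite{KN} could efficiently extract substrings that end at a phrase boundary. Kempa and Saha~\cite{KS} gave the first polylogarithmic bound for arbitrary positions, $O(\log^4 n\log\log n)$, with a randomized construction. The best result so far is by Boneh and Gawrychowski~\cite{BG}. They achieve access in $O(\log^2(n/z))$ time, extraction of $m$ characters in $O(m+\log^2(n/z))$ time, and deterministic construction in $O(z\log^2(n/z))$ time. Shibata et al.~\cite{LZBE} reach $O(\log n)$ time in linear space under the stronger restriction that every source both begins and ends at a phrase boundary. On the negative side, the cell-probe bound of Verbin and Yu~\cite{VY} implies that $\Omega(\log n/\log\log n)$ time is needed in $z\log^{O(1)}n$ space.

In \emph{dynamic finger search} we maintain a position in $S$, called the finger. The cost of accessing a position, or of moving the finger to it, should depend only on its distance $D$ from the finger. For grammars of size $g$, Bille et al.~\cite{BCCG} obtained $O(\log D+\log\log n)$ time in $O(g)$ space. Ganardi~\cite{Ganardi} improved this to $O(\log D+\log^{(t)}n)$ time in $O(tg)$ space, where $\log^{(t)}$ is the $t$-fold logarithm. In particular, he obtains $O(\log D)$ time in $O(g\log^* n)$ space. Both results use the word RAM.

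\subsection{Our results}
Our main result is the following.

\begin{theorem}\label{thm:main}
Given an LZ-End parsing with $z$ phrases of a string $S$ of length $n$, we can build in $O(z\log(n/z))$ time a data structure of size $O(z)$ that returns any character of $S$ in $O(\log(n/z))$ time on the word RAM and in $O(\log n)$ time on a pointer machine.
\end{theorem}

Longer substrings cost constant time per additional character.

\begin{theorem}\label{thm:extract}
With the same space and construction time, we can report any substring of $S$ of length $m$ in $O(m+\log(n/z))$ time on the word RAM.
\end{theorem}

Together, the two theorems replace $\log^2(n/z)$ by $\log(n/z)$ in all three bounds of~\cite{BG}. A short counting argument shows that the pointer machine bound is optimal for $z\ge n^{\epsilon}$, whatever the space. On the word RAM a factor $\log\log n$ separates Theorem~\ref{thm:main} from the bound of Verbin and Yu, and we do not close this gap.

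Our tools also remove the additive term from the finger search bounds of~\cite{BCCG,Ganardi}.

\begin{theorem}\label{thm:finger}
A grammar of size $g$ for a string of length $n$ can be stored in $O(g)$ space on a pointer machine so that we can set a finger in $O(\log n)$ time, and access or move the finger to a position at distance $D$ from it in $O(\log D)$ time.
\end{theorem}

\subsection{Techniques}
When a position is mapped from a phrase to its source, its distance $d$ to the next phrase end does not increase. Following Kempa and Saha~\cite{KS}, we reduce $d$ through a logarithmic number of \emph{levels}, where level $k$ handles $d=\Theta(2^k)$. As in Boneh and Gawrychowski~\cite{BG}, the steps that make little progress on a level form a tree on the phrases. Their query spends logarithmic time per level. We reduce this to a constant, amortized over the levels of a single query, using three ingredients.

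\begin{itemize}
\item A sparse set of \emph{active nodes} in each tree. We cut the tree of level $k$ into slices of weighted height $2^k$. A node is active if it lies on a cut or if a query might leave the tree there. With suitably shifted cuts, all levels together have $O(z)$ active nodes.

\item A biased search for the node where the query leaves the tree. We express this search as a weighted level ancestor query on the active nodes and apply the idea of Bille et al.~\cite{BGGLW}, which finds an edge faster the longer the edge is. In our reduction a short edge forces the new value of $d$ to be small. The search times therefore telescope, as they do for grammars~\cite{BLRSSW}.

\item A way to find the first active node above any node on any level. There are $\Theta(z\log(n/z))$ such answers, too many to store. Instead, the query carries the position of its current node in an Euler tour of the current tree. The tours of adjacent levels consist of the same few blocks in a different order, and fractional cascading translates the position from one tour to the next in constant time. This is the main new step.
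\end{itemize}

\subsection{Roadmap}
Section~\ref{sec:prelim} introduces truncated grammars, which cover both LZ-End parsings and grammars, and recalls weighted level ancestors. Section~\ref{sec:trees} defines the level trees, and Section~\ref{sec:navigation} shows how to move between them. Section~\ref{sec:solution} combines these parts and proves Theorem~\ref{thm:main}. Sections~\ref{sec:extract} and~\ref{sec:finger} prove Theorems~\ref{thm:extract} and~\ref{thm:finger}. Section~\ref{sec:lower} gives the pointer machine lower bound.

\section{Preliminaries}\label{sec:prelim}
Strings are indexed from $0$, and $S[a,b)$ denotes $S[a]\cdots S[b-1]$. A node of a tree counts as its own ancestor.

\subsection{LZ-End Parsings}
An \emph{LZ-End parsing} of $S$ is given by boundaries $0=e_0<e_1<\dots<e_z=n$. Each phrase $S[e_{i-1},e_i)$ is either an explicit character or a suffix of $S[0,e_j)$ for a given $j<i$, called its \emph{source}. In the original definition~\cite{KN}, a phrase is a copy followed by an explicit character. Splitting such phrases in two gives our form with at most twice as many phrases. We use the following normalization.

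\begin{lemma}[Boneh and Gawrychowski~\cite{BG}]\label{lem:short}
An LZ-End parsing with $z$ phrases of a string of length $n$ can be transformed in $O(z)$ time into an LZ-End parsing of the same string with at most $4z$ phrases, each of length at most $n/z$.
\end{lemma}

\subsection{Truncated Grammars}
A \emph{truncated grammar} of size $g$ has nodes $0,1,\dots,g$, and each node $v$ generates a string $W(v)$. The string $W(0)$ is empty. Every node $v\ge1$ has a \emph{length} $\ell(v)\ge1$ and a \emph{right child} $R(v)<v$, and is of one of two kinds.
\begin{itemize}
\item A \emph{literal} has $\ell(v)=1$ and a character $\alpha$. It generates $W(v)=\alpha\cdot W(R(v))$.
\item Any other node has a \emph{left child} $L(v)<v$ with $|W(L(v))|\ge\ell(v)$. It generates
\[
W(v)=W(L(v))[0,\ell(v))\cdot W(R(v)).
\]
\end{itemize}
This is a restricted form of collage system~\cite{Kida}. An LZ-End parsing becomes a truncated grammar with one node per phrase: let $\ell(i)=e_i-e_{i-1}$, let $R(i)=i-1$, and let $L(i)$ be the source of phrase $i$. Explicit characters become literals. Then $W(i)$ is the reverse of $S[0,e_i)$.

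A \emph{state} is a pair $(v,d)$ with $0\le d<|W(v)|$, and we call $d$ its \emph{offset}. If $d\ge\ell(v)$, a \emph{right step} leads to the state $(R(v),d-\ell(v))$. If $d<\ell(v)$ and $v$ is not a literal, a \emph{left step} leads to $(L(v),d)$. The \emph{walk} from a state repeats these steps until neither applies. Along a walk the character $W(v)[d]$ stays the same and the offset never increases. No state has node $0$.

Throughout, $K$ is an integer with $1\le K\le g$ and $\ell(v)\le2^K$ for all $v$. The smallest positive $K$ with the second property also has the first, since $|W(v)|<2^v$ by induction.

\subsection{Weighted Level Ancestors}
The next lemma is the core of the weighted level ancestor structure of Bille et al.~\cite{BGGLW}. We include a version of their proof because we also need the construction time.

\begin{lemma}[Bille et al.~\cite{BGGLW}]\label{lem:wla}
Let $Q$ be a tree with $r$ nodes and integer keys in $[0,U)$, where $U$ is a power of two. Suppose the root has key $0$ and every other node has a larger key than its parent. In $O(r\log U)$ time we can build a pointer machine structure of size $O(r)$ for the following query. Given a node $c$ and an integer $0\le y<\key(c)$, find the ancestor $w$ of $c$ whose parent $u$ satisfies $\key(u)\le y<\key(w)$. The query time is
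\[
O\Bigl(1+\log\frac{U}{\key(w)-\key(u)}\Bigr).
\]
\end{lemma}
\begin{proof}
A subproblem consists of an interval $I$ and an induced subforest $F$ of $Q$ with keys in $I$. The first subproblem is $([0,U),Q)$. We delete the leaves of $F$, split the remaining nodes into forests $F^-$ and $F^+$ according to the half of $I$ that contains their key, and recurse on both. When $|I|=1$ every node of $F$ is a leaf, so the recursion ends.

Each leaf $x$ of $F$ stores its highest ancestor $h(x)$ in the forest $F$ whose key is in the same half of $I$ as $\key(x)$. For each $p\in\{\parent(x),\parent(h(x))\}$ that belongs to $F$, the leaf $x$ also stores a pointer to a leaf below $p$ in the forest $F^-$ or $F^+$ containing $p$. Finally, every node points to a leaf of $Q$ below it. A node is a leaf in only one subproblem, so the space is $O(r)$. Each depth of the recursion takes $O(r)$ time.

A query maintains a subproblem $(I,F)$ and a leaf $x$ of $F$ below $w$ such that the path from $u$ to $x$ lies in $F$. It starts at the leaf stored for $c$. We test whether $w=x$ or $w=h(x)$ by comparing $y$ with the keys of these nodes and their parents. Suppose both tests fail. If $y\ge\key(h(x))$, then $u$ and $w$ lie on the path from $h(x)$ to $\parent(x)$. This path is contained in $F^-$ or in $F^+$, and we follow the pointer for $\parent(x)$. If $y<\key(h(x))$, then $w$ is an ancestor of $\parent(h(x))$. The path from $u$ to $\parent(h(x))$ is then contained in $F^-$, and we follow the pointer for $\parent(h(x))$. Both cases preserve the invariant. Each step halves $I$, and $I$ always contains $\key(u)$ and $\key(w)$. The time bound follows.
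\end{proof}

\section{Level Trees}\label{sec:trees}
Fix a truncated grammar of size $g$. For each \emph{level} $k\in\{0,\dots,K\}$ we define a tree that predicts the walk while the offset is $\Theta(2^k)$.

\subsection{Active Nodes}
A node $v\ge1$ is \emph{short} on level $k$ if $\ell(v)\le2^k$, and \emph{long} otherwise. Literals are always short. The \emph{level tree} $T_k$ contains all nodes and has root $0$. A short node $v$ has parent $R(v)$, and the edge to it has weight $\ell(v)$. A long node $v$ has parent $L(v)$, and the edge to it has weight $0$.

Let $s_k\in[0,2^k)$ be an integer \emph{shift}, to be chosen below, and define
\[
\delta_k(v)=\bigl(s_k+\text{weight of the path from $v$ to $0$ in $T_k$}\bigr)\bmod 2^k .
\]
A node $v\ge1$ is \emph{active} on level $k$ if
\[
\delta_k(v)<\ell(v)<2^{k+3},
\]
and we then set $\key_k(v)=\ell(v)-\delta_k(v)$. Node $0$ is also active, with $\key_k(0)=0$. Let $A_k$ be the set of active nodes, and let $\anchor_k(v)$ be the nearest active ancestor of $v$ in $T_k$. The definitions give three identities:
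\begin{align}
\delta_k(L(v))&=\delta_k(v) &&\text{if $v$ is long,}\label{eq:long}\\
\delta_k(R(v))&=\delta_k(v)-\ell(v) &&\text{if $v$ is short and inactive,}\label{eq:inactive}\\
\delta_k(R(v))&=2^k-\key_k(v) &&\text{if $v$ is short and active.}\label{eq:cut}
\end{align}
In each of them the two sides are congruent modulo $2^k$ and lie in $[0,2^k)$.

We choose the shifts by averaging, as in the shifting technique of Hochbaum and Maass~\cite{HM}.

\begin{lemma}\label{lem:active}
In $O(gK)$ time we can choose the shifts so that $\sum_{k=0}^K|A_k|=O(g)$.
\end{lemma}
\begin{proof}
A node is long and active only when $2^k<\ell(v)<2^{k+3}$, which holds on at most three levels.

Now fix $k$. A short node $v$ is active for exactly $\ell(v)$ of the $2^k$ shifts, and these shifts form a cyclic interval. Let $G=\min(2^k,2^{\lceil\log g\rceil})$, and take as candidates the $G$ multiples of $2^k/G$ in $[0,2^k)$. If $G=2^k$, then $v$ is active for a fraction $\ell(v)/2^k$ of the candidates. Otherwise $G\ge g$, and the fraction is at most $\ell(v)/2^k+1/g$. Hence some candidate makes at most
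\[
1+\sum_{v\,:\,\ell(v)\le2^k}\frac{\ell(v)}{2^k}
\]
short nodes active. We find the best candidate in $O(g)$ time by recording the interval endpoints in an array of length $G$ and taking prefix sums. Over all levels, the terms of a fixed node form a geometric series with sum at most $2$. Including node $0$, the total is at most $5g+2(K+1)=O(g)$.
\end{proof}

\subsection{Exits}
The next lemma says how far a walk follows $T_k$. The answer depends only on the anchor of the starting node and on one number $y$.

\begin{lemma}\label{lem:exit}
Let $(v,d)$ be a state with $2^{k+1}\le d<2^{k+3}$, and let $y=d-\delta_k(v)$. Let $u$ be the nearest active ancestor of $v$ in $T_k$ with $\key_k(u)\le y$. Then $u\ne0$. The walk from $(v,d)$ visits the states $(x,y+\delta_k(x))$ for the nodes $x$ on the path from $v$ to $u$ in $T_k$, and then takes a right step to $(R(u),y-\key_k(u))$.
\end{lemma}
\begin{proof}
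Note that $y>2^k$. We use induction along the path, starting from $(v,d)=(v,y+\delta_k(v))$. Suppose the walk is at $(x,y+\delta_k(x))$. This is a state, so $x\ne0$. The walk takes a right step if and only if $\ell(x)-\delta_k(x)\le y$. For $x=u$ this proves the claim, so assume $x\ne u$.

If $x$ is short, then $\ell(x)-\delta_k(x)\le2^k<y$. Thus the walk steps right, and $x$ is inactive because $x\neq u$. By~\eqref{eq:inactive} the new state is $(R(x),y+\delta_k(R(x)))$.

If $x$ is long, then either $x$ is active with $\key_k(x)>y$, or $\ell(x)\ge2^{k+3}>d\ge y+\delta_k(x)$. In both cases the walk steps left. By~\eqref{eq:long} the new state is $(L(x),y+\delta_k(L(x)))$.
\end{proof}

We call $u$ the \emph{exit} of $(v,d)$ on level $k$. To find it, define the \emph{exit tree} $Q_k$ on the nodes $A_k$. Its root is $0$. The parent of any other node $x$ is the nearest active ancestor of $x$ in $T_k$ with a smaller key. The ancestors of $c$ in $Q_k$ are thus the active nodes at which the key reaches a new strict minimum on the path from $c$ to $0$ in $T_k$. The first active node on this path with key at most $y$ is one of them. Hence the exit is the nearest ancestor of $\anchor_k(v)$ in $Q_k$ with key at most $y$.

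\begin{lemma}\label{lem:findexit}
In $O(gK)$ time we can build a pointer machine structure of size $O(g)$ with the following property. For a state $(v,d)$ as in Lemma~\ref{lem:exit}, given $y$ and a pointer to $\anchor_k(v)$ in $Q_k$, it finds the exit $u$ and the new offset $d'=y-\key_k(u)$ in time
\[
O\bigl(1+\log(d+1)-\log(d'+1)\bigr).
\]
\end{lemma}
\begin{proof}
We store each $Q_k$ using Lemma~\ref{lem:wla} with $U=2^{k+3}$. By Lemma~\ref{lem:active} this takes $O(g)$ space and $O(gK)$ time in total.

Let $c=\anchor_k(v)$. If $\key_k(c)\le y$, then $u=c$. Otherwise the query $(c,y)$ returns a child $w$ of $u$ with $\key_k(w)\ge y+1$. Therefore $\key_k(w)-\key_k(u)\ge d'+1$. Since $U\le4d$, the query takes the stated time.

To compute $Q_k$, traverse $T_k$ depth-first and keep in an array the path in $Q_k$ from the root to the anchor of the current node. The keys in the array increase, so it has at most $2^{k+3}$ entries. On entering an active node, we find its parent in $Q_k$ by binary search, overwrite the next entry with the node, and end the array there. On leaving the node we restore that entry and the previous length. This takes $O(g+(k+1)|A_k|)$ time, which sums to $O(gK)$.
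\end{proof}

\section{Level Navigation}\label{sec:navigation}
To apply Lemma~\ref{lem:findexit} we need $\delta_k(v)$ and $\anchor_k(v)$. There are $\Theta(gK)$ pairs $(v,k)$, so we cannot store these values. We now show how to recompute them in constant time whenever the query changes level. We use two classical facts. Moving a subtree rearranges only a constant number of blocks of an Euler tour~\cite{HK}, and fractional cascading~\cite{CG} links searches in a sequence of lists. The resulting operation resembles the move structure of Nishimoto and Tabei~\cite{NT}.

\subsection{Euler Tours}
Every node has an \emph{opening token} and a \emph{closing token}. The tour of a node consists of its opening token, the tours of its children in increasing order of node number, and its closing token. The \emph{tour of level $k$} is the tour of node $0$ in $T_k$. Let $\pos_k(t)$ be the position of token $t$ in it. For a token $t$ of node $v$ we write $\delta_k(t)=\delta_k(v)$ and $\anchor_k(t)=\anchor_k(v)$.

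\begin{lemma}\label{lem:tours}
Let $k$ and $k'$ be levels with $|k-k'|=1$. In $O(g)$ time we can partition the tour of level $k$ into $O(|A_k|+|A_{k'}|)$ intervals on each of which the three functions
\[
\anchor_k,\qquad \delta_{k'}-\delta_k,\qquad \pos_{k'}-\pos_k
\]
are constant.
\end{lemma}
\begin{proof}
Let $X=A_k\cup A_{k'}$ and $j=\min(k,k')$. A node that is short on one of the two levels and long on the other has $2^j<\ell(v)\le2^{j+1}$, so it is active on level $j$. Hence every node $v\notin X$ has the same parent and the same edge weight in $T_k$ and $T_{k'}$. By~\eqref{eq:long} and~\eqref{eq:inactive}, such a node has the same value of $\delta_{k'}-\delta_k$ as its parent. It also has the same anchor on level $k$.

Call a token \emph{marked} if its node is in $X$. We cut the tour of level $k$ after a token $t$ if $t$ is marked, or if the successor of $t$ in at least one of the two tours is marked. This makes at most $6|X|$ cuts.

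Suppose there is no cut after $t$, and let $t'$ be its successor on level $k$. The nodes of $t$ and $t'$ are outside $X$. They are equal, parent and child, or siblings. By the first paragraph, the first two functions agree on $t$ and $t'$.

For the third function we show that $t'$ also follows $t$ on level $k'$. Let $v$ be the node of $t$, and recall that the successor of $t$ is unmarked in both tours. If $t$ opens $v$, then in both tours its successor opens the smallest child of $v$ outside $X$, or closes $v$ if there is no such child. If $t$ closes $v$, then in both tours its successor opens the next larger sibling of $v$ outside $X$, or closes the parent of $v$ if there is no such sibling. Nodes outside $X$ have the same parents in both trees, so the two successors coincide.
\end{proof}

\subsection{Handles}
We define a partition $\mathcal P_k$ of the tour of level $k$ into intervals, for $k=0,\dots,K$ in this order. Let $\mathcal P_0$ be the partition from Lemma~\ref{lem:tours} with $k'=1$. For $k\ge1$, start from the partition from Lemma~\ref{lem:tours} with $k'=k-1$. \emph{Sample} the first token of every second interval of $\mathcal P_{k-1}$, and add a cut before each sampled token in the tour of level $k$. The result is $\mathcal P_k$. We have
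\[
|\mathcal P_k|\le O(|A_k|+|A_{k-1}|)+\tfrac12|\mathcal P_{k-1}|,
\]
and summing over $k$ gives $\sum_k|\mathcal P_k|=O(g)$ by Lemma~\ref{lem:active}.

For $k\ge1$, the tokens of an interval $J\in\mathcal P_k$ appear consecutively and in the same order on level $k-1$. They meet at most two intervals of $\mathcal P_{k-1}$. Indeed, if they met three consecutive intervals, then the first token of the second or the third would be sampled, and we would have cut $J$ there.

We store one record for each interval $J\in\mathcal P_k$. It holds the endpoints of $J$ and a pointer to the common anchor of its tokens in $Q_k$. For $k\ge1$ it also holds the constants $\delta_{k-1}-\delta_k$ and $\pos_{k-1}-\pos_k$, and pointers to the at most two intervals of $\mathcal P_{k-1}$ that $J$ meets. The trees $T_k$ and their tours are discarded after the construction.

The \emph{$k$-handle} of a node $v$ consists of $v$, the value $\delta_k(v)$, the position of the opening token of $v$ on level $k$, and a pointer to the interval of $\mathcal P_k$ containing that position.

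\begin{lemma}\label{lem:handles}
In $O(gK)$ time we can build a pointer machine structure of size $O(g)$ that supports the following operations.
\begin{enumerate}
\item Given the $k$-handle of $v$, return $\delta_k(v)$ and a pointer to $\anchor_k(v)$ in $Q_k$, in constant time.
\item Given the $k$-handle of $v$ with $k\ge1$, return its $(k-1)$-handle, in constant time.
\item Given $v$ and $k$, return the $k$-handle of $v$, in $O(k+1)$ time.
\end{enumerate}
\end{lemma}
\begin{proof}
The first operation reads the handle and its interval record. The second adds the two stored constants to $\delta_k(v)$ and to the position. It then compares the new position with the endpoints of the two candidate intervals.

For the third operation we repeat the construction in the opposite direction. Let $\mathcal P'_K=\mathcal P_K$. For $k=K-1,\dots,0$, let $\mathcal P'_k$ have the cuts of $\mathcal P_k$, the cuts from Lemma~\ref{lem:tours} with $k'=k+1$, and a cut before the first token of every second interval of $\mathcal P'_{k+1}$. As above, these partitions have total size $O(g)$, and they let us move from level $k$ to level $k+1$ in constant time. Each node stores its $0$-handle with respect to $\mathcal P'_0$, and each interval of $\mathcal P'_k$ points to the interval of $\mathcal P_k$ containing it. We move up $k$ times and follow this pointer.

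All partitions and pointers are computed in $O(g)$ time per level by scanning arrays indexed by tour positions.
\end{proof}

\section{A Logarithmic Time Solution}\label{sec:solution}
We now combine the exit trees with the handles.

\subsection{Data Structure}
We store the structures of Lemmas~\ref{lem:findexit} and~\ref{lem:handles} and the following information.
\begin{itemize}
\item Each node $v$ stores the first two characters of $W(v)$, as far as they exist.
\item Each node $u\ne0$ of each exit tree $Q_k$ stores the $k$-handle of $R(u)$.
\end{itemize}
By Lemma~\ref{lem:active} the space is $O(g)$. The characters of a node are obtained from those of its children in constant time. Each of the $O(g)$ handles is computed in $O(K)$ time. The construction time is therefore $O(gK)$.

\subsection{Searching}
Let $(v,d)$ be a state with $d<2^{K+2}$. We find the smallest $k\ge0$ with $d<2^{k+2}$ by doubling, and compute the $k$-handle of $v$. From then on we maintain a state $(v,d)$, a level $k$ with $d<2^{k+2}$, and the $k$-handle of $v$. We repeatedly apply one of the following cases.
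\begin{description}
\item[Case 1: $d\le1$.] Return the stored character $W(v)[d]$.
\item[Case 2: $2\le d<2^{k+1}$.] Here $k\ge1$. Compute the $(k-1)$-handle of $v$ and decrease $k$ by one.
\item[Case 3: $d\ge2^{k+1}$.] Use the handle to obtain $y=d-\delta_k(v)$ and $\anchor_k(v)$, and find the exit $u$ by Lemma~\ref{lem:findexit}. Continue from the state $(R(u),y-\key_k(u))$ with the handle stored at $u$ in $Q_k$. We call this a \emph{jump}.
\end{description}
By Lemma~\ref{lem:exit}, a jump moves to a later state of the same walk. The invariant is thus preserved and the returned character is correct.

\begin{lemma}\label{lem:jumps}
The algorithm makes at most five jumps on each level.
\end{lemma}
\begin{proof}
Consider a jump on level $k$ with exit $u$. It replaces $d$ by $d'=y-\key_k(u)\le d$, and it replaces $y$ by $y'=d'-\delta_k(R(u))\le y$. If $u$ is short, then $y'=y-2^k$ by~\eqref{eq:cut}. If $u$ is long, the right step at $u$ subtracts $\ell(u)>2^k$ from the offset, so $d'<d-2^k$. Thus every jump decreases $d+y$ by at least $2^k$. Before every jump on level $k$ we have $3\cdot2^k<d+y<8\cdot2^k$.
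\end{proof}

Let $d_0$ be the initial offset. The initial level is $O(\log d_0)$, so the initialization and all applications of Case~2 take $O(\log d_0)$ time. By Lemma~\ref{lem:jumps} the number of jumps is $q=O(\log d_0)$. Let $d_1,\dots,d_q$ be the offsets after the jumps. By Lemma~\ref{lem:findexit} the jumps take total time
\[
\sum_{i=1}^{q}O\bigl(1+\log(d_{i-1}+1)-\log(d_i+1)\bigr)=O\bigl(q+\log(d_0+1)\bigr)=O(\log d_0).
\]
We have proved the following.

\begin{theorem}\label{thm:truncated}
Given a truncated grammar of size $g$ with all lengths at most $2^K$, where $1\le K\le g$, we can build in $O(gK)$ time a pointer machine structure of size $O(g)$ that returns $W(v)[d]$ in $O(\log d)$ time for any state $(v,d)$ with $d<2^{K+2}$.
\end{theorem}

\subsection{Access to LZ-End}
Given an LZ-End parsing, apply Lemma~\ref{lem:short} and view the result as a truncated grammar with $g\le4z$. The smallest admissible $K$ is $O(\log(n/z))$. Theorem~\ref{thm:truncated} then uses $O(z)$ space and $O(z\log(n/z))$ construction time.

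To access $S[p]$, find the phrase $i$ with $e_{i-1}\le p<e_i$. Then $S[p]=W(i)[d]$ for $d=e_i-1-p<\ell(i)\le2^K$, and we obtain this character in $O(\log(n/z))$ time. On a pointer machine we find $i$ in $O(\log z)$ time with a balanced search tree. On the word RAM we store, for each multiple of $\lceil n/z\rceil$, the phrase containing that position. This leaves $O(n/z)$ candidates for $i$, which we binary search. This proves Theorem~\ref{thm:main}.

\section{Substring Extraction}\label{sec:extract}
In this section we work on the word RAM. There, a forest can be preprocessed in linear time and space so that the ancestor of a node at a given depth is found in constant time~\cite{BFC}. In particular, we can walk down from a node towards a given descendant in constant time per edge.

\subsection{Prefixes}
We first extract prefixes. This is essentially known for LZ-End~\cite{KN} and for grammars~\cite{GKPS}, and we give the argument for truncated grammars.

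\begin{lemma}\label{lem:prefix}
With $O(g)$ space and $O(gK)$ construction time, we can report $W(v)[0,m)$ in $O(m)$ time for any $v$ and $1\le m\le|W(v)|$.
\end{lemma}
\begin{proof}
Define a forest on the nodes $1,\dots,g$ whose roots are the nodes of length $1$. The parent of any other node $v$ is the first node $u$ among $L(v),L(L(v)),\dots$ with $\ell(u)<\ell(v)$. It exists because this sequence ends in a literal, and it satisfies $W(v)[0,\ell(v))=W(u)[0,\ell(v))$. We compute the forest from the left-child pointers in the same way as the exit trees, with lengths as keys.

Let $u_0,\dots,u_t=v$ be the path from a root to $v$. By induction along the path,
\[
W(v)=W(u_0)[0]\cdot\prod_{i=0}^{t-1}W(R(u_i))\bigl[0,\ell(u_{i+1})-\ell(u_i)\bigr)\cdot W(R(v)).
\]
We output the stored character $W(u_0)[0]$, walk down the path, and recursively extract the factors until $m$ characters have been reported. The factors in the product are nonempty. Hence each step down the path makes a recursive call, and each call outputs a character of its own. The time is $O(m)$.
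\end{proof}

\subsection{Arbitrary Substrings}
After locating the phrase that contains its last character, a substring of $S$ is the reverse of a string $W(v)[d,d+m)$ with $d<2^K$ and $m\ge1$. We run the search of Section~\ref{sec:solution} from $(v,d)$ and fill an output array along the way. We maintain that the part still to be reported is $W(v)[d,d+m)$ for the current values of $v$, $d$, and $m$. As soon as $d\le m$, we extract $W(v)[0,d+m)$ in $O(m)$ time by Lemma~\ref{lem:prefix} and stop.

Consider a jump on level $k$. Since $m<d<2^{k+2}$, Lemma~\ref{lem:exit} applies to all states $(v,d+i)$ with $0\le i<m$. Let $u_0,\dots,u_t$ be the path in $Q_k$ from the exit $u_0$ of $(v,d)$ down to $u_t=\anchor_k(v)$. Write $\kappa_j=\key_k(u_j)$ and $\kappa_{t+1}=\infty$. The exit of $(v,d+i)$ is the node $u_j$ with $\kappa_j\le y+i<\kappa_{j+1}$, and therefore
\[
W(v)[d+i]=W(R(u_j))[y+i-\kappa_j].
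\]
Put $d'=y-\kappa_0$ and $m'=\min(m,\kappa_1-y)\ge1$. It follows that $W(v)[d,d+m)$ consists of $W(R(u_0))[d',d'+m')$ followed by the nonempty prefixes
\[
W(R(u_j))\bigl[0,\min(\kappa_{j+1},y+m)-\kappa_j\bigr)\qquad\text{for all $j\ge1$ with $\kappa_j<y+m$.}
\]
We walk down from $u_0$ and report these prefixes by Lemma~\ref{lem:prefix} in $O(1+m-m')$ time. Then we continue with $(R(u_0),d')$ and $m'$.

The search takes $O(\log(n/z))$ time as before. The additional time is constant per jump and per reported character. This proves Theorem~\ref{thm:extract}.

\section{Finger Search}\label{sec:finger}
Let $S$ have length $n\ge2$ and be generated by a grammar. We may assume that the grammar is in Chomsky normal form with $g$ nonterminals, all of which are used. Let $S(X)$ be the string generated by $X$, and let $K=\lceil\log n\rceil\le g$.

The grammar defines a \emph{forward} truncated grammar with $W(X)=S(X)$. A rule $X\to YZ$ gives $L(X)=Y$, $R(X)=Z$, and $\ell(X)=|S(Y)|$, and a terminal rule gives a literal with right child $0$. Exchanging $Y$ and $Z$ defines a \emph{backward} truncated grammar, which generates the reversed strings. We apply Theorem~\ref{thm:truncated} to both.

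\subsection{Locators}
A \emph{$k$-locator} of a nonempty string $P$ consists of the following.
\begin{itemize}
\item A rule $X\to YZ$ and an occurrence of $P$ in $S(X)$ that uses only the last $2^{k+3}$ characters of $S(Y)$ and the first $2^{k+3}$ characters of $S(Z)$.
\item The backward $k$-handle of $Y$ and the forward $k$-handle of $Z$.
\end{itemize}
A locator occupies constant space. Every nonempty substring of $S$ of length at most $2^{k+3}$ has a $k$-locator, given by the lowest binary rule in the derivation tree that covers one of its occurrences. Locators play the role of the pointers in a block tree~\cite{BlockTrees}, but we store only $O(g)$ of them.

\begin{lemma}\label{lem:narrow}
With $O(g)$ space we can support the following in constant time. Given a $k$-locator of $P$ with $k\ge1$, and the endpoints of a nonempty substring $P'$ of $P$ of length at most $2^{k+1}$, return a $(k-1)$-locator of $P'$.
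\end{lemma}
\begin{proof}
For each $k\ge1$ and each node $c\ne0$ of the forward exit tree $Q_k$, we store $\delta_k(c)$ and $(k-1)$-locators of the three strings
\[
S(c)\bigl[\,j2^{k+1},\,(j+2)2^{k+1}\bigr),\qquad j=0,1,2.
\]
These strings are clipped at the end of $S(c)$ and omitted if empty. They have length at most $2^{k+2}$, so the locators exist. We store the mirrored information for the backward exit trees. By Lemma~\ref{lem:active} the space is $O(g)$.

The given locator determines an occurrence of $P'$ in $S(Y)S(Z)$. If it uses only the last $2^{k+2}$ characters of $S(Y)$ and the first $2^{k+2}$ characters of $S(Z)$, we keep the rule and lower both handles by Lemma~\ref{lem:handles}.

Otherwise we may assume by symmetry that the occurrence includes an offset of at least $2^{k+2}$ in $S(Z)$. Then it lies inside $S(Z)$, and all its offsets $d$ are in $[2^{k+1},2^{k+3})$. Let $c=\anchor_k(Z)$. By Lemma~\ref{lem:exit}, the walk from each such $(Z,d)$ visits $(c,d-\delta_k(Z)+\delta_k(c))$. Offsets do not increase, so this gives an occurrence of $P'$ at a known position within the first $2^{k+3}$ characters of $S(c)$. Since $|P'|\le2^{k+1}$, it lies in one of the three strings stored for $c$. We return the locator of that string, restricted to $P'$.
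\end{proof}

\subsection{Maintaining the Finger}
Let $f$ be the position of the finger. We keep the levels in a doubly linked list. Each level $k<K$ has a \emph{center} $f_k$ and stores a $k$-locator of the substring of $S$ in the \emph{window}
\[
I_k=[f_k-2^{k+1},\,f_k+2^{k+1})\cap[0,n).
\]
Level $K$ has the fixed window $I_K=[0,n)$ and a fixed $K$-locator of $S$. This uses $O(K)=O(g)$ space. Between operations we maintain the invariant $|f-f_k|<2^k$ for all $k<K$.

To \emph{refresh} a level $k<K$ we set $f_k=f$ and compute the locator of the new window. Suppose that $k+1=K$ or that the invariant holds on level $k+1$. Then the new window is contained in $I_{k+1}$ and has length at most $2^{k+2}$, so Lemma~\ref{lem:narrow} performs the refresh in constant time. The three operations are as follows.

\begin{description}
\item[Setting the finger.] Refresh levels $K-1,\dots,0$, and reset a counter $t$ to $0$. This takes $O(\log n)$ time.

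\item[Accessing position $p$.] Let $D=|p-f|$, and let $k\le K$ be the smallest level with $2^k>D$. By the invariant, $p\in I_k$. Applying Lemma~\ref{lem:narrow} $k$ times gives a $0$-locator of $S[p]$. This is a forward or backward state with offset less than $8$, which Theorem~\ref{thm:truncated} resolves in constant time. The total time is $O(\log D)$.

\item[Moving the finger by distance $D\ge1$.] Update $f$. In decreasing order, refresh every level $1\le k<K$ for which $(t,t+D]$ contains an odd multiple of $2^{k-1}$. Then refresh level $0$ and add $D$ to $t$.
\end{description}

The counter records the total distance moved. Any $2^k$ consecutive integers include an odd multiple of $2^{k-1}$. So if a move does not refresh level $k$, the finger has travelled less than $2^k$ since that level was last refreshed, and the invariant holds there for the new $f$. As we proceed in decreasing order, every refresh meets its precondition.

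It remains to bound the time of a move. Let $j$ be the smallest integer with $2^j>D$. The interval $(t,t+D]$ contains at most one multiple of $2^j$, so at most one level above $j$ is refreshed. Such a multiple exists exactly when adding $D$ to $t$ carries out of the $j$ lowest bits. The level in question is then $i+1$, where $i\ge j$ is the lowest position from $j$ upwards at which $t$ has a zero bit.

To find this level on a pointer machine, we store $t\bmod 2^K$ as a stack of its maximal runs of ones, with the lowest run on top. Each run points to its first and last bit positions in the list of levels. Adding $D$ rewrites the $j$ lowest bits. A carry then clears the at most one run starting at position $j$ and sets bit $i$, possibly merging it with the next run. This takes $O(j)$ time and yields a pointer to level $i+1$ whenever $i+1<K$. A move therefore takes $O(\log D)$ time, which proves Theorem~\ref{thm:finger}.

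\section{Lower Bound}\label{sec:lower}
We close with the standard counting argument showing that the pointer machine bound in Theorem~\ref{thm:main} cannot be improved.

\begin{lemma}
Let $\epsilon>0$ be a constant and $n^\epsilon\le z\le n$. Random access on a pointer machine to binary strings of length $n$ with LZ-End parsings of $O(z)$ phrases requires $\Omega(\log n)$ time in the worst case, regardless of the space.
\end{lemma}
\begin{proof}
Consider the $2^z$ strings that consist of $z$ arbitrary bits followed by $n-z$ zeros. We can parse the zeros by repeated doubling, so each string has an LZ-End parsing with $z+O(\log n)=O(z)$ phrases. If every query takes at most $t$ steps, then the records within distance $t$ of the entry record determine the string. There are $2^{O(t)}$ such records, and together with the pointers between them they can be described in $2^{O(t)}\log n$ bits. Hence $2^{O(t)}\log n\ge z$, which gives $t=\Omega(\log n)$.
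\end{proof}

\end{document}
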